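\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,mathrsfs,mathtools}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\def\C{{\bf C}}
\def\P{{\bf P}}
\def\phi{\varphi}
\def\cA{\mathscr{A}}
\def\cF{\mathscr{F}}
\def\cL{\mathscr{L}}
\def\cO{\mathscr{O}}
\def\sJ{\mathsf{J}}
\def\sG{\mathsf{G}}
\def\sT{\mathsf{T}}
\def\bx{{\bf x}}
\def\by{{\bf y}}
\def\tors{\mathrm{tors}}
\def\subset{\subseteq}
\def\supset{\supseteq}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\lct}{lct}

\newtheorem{lemm}{Lemma}
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[lemm]{Remark}
\newtheorem{conj}[lemm]{Conjecture}

\begin{document}
\title{The conjecture of Kazhdan and Polishchuk in arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

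\begin{abstract}
Let $E$ be a semistable vector bundle of rank $n\ge2$ on a smooth projective complex curve of genus $g\ge2$. We prove that the scheme of invertible subsheaves of degree $0$ of $E$ is an irreducible local complete intersection with rational singularities when the slope of $E$ exceeds $2g-\lceil g/n\rceil-\lceil (g-1)/n\rceil$. This bound is optimal for all $n$ and $g$. We also find the optimal bound for $k$-rational singularities. For stable bundles of rank $2$, the method yields a conjecture of Kazhdan and Polishchuk.
\end{abstract}

\maketitle

\section{The conjecture and its extension}\label{s1}

This note is about the singularities of the scheme
$$\cF_E\coloneqq\{([L],\sigma)\mid [L]\in\Pic^0(C),\ \sigma\in\P(H^0(C,E\otimes L))\}$$
attached to a vector bundle $E$ on a smooth projective complex curve $C$ of genus $g\ge2$. It is the Quot scheme of invertible subsheaves $L^{-1}\subset E$ of degree $0$, and its expected dimension is $g+\chi(E)-1$. The following statement is \cite[Conjecture~3.6]{bk} and \cite[Conjecture~B]{kp}.

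\begin{conj}[Kazhdan--Polishchuk]\label{conj}
If $E$ is stable of rank $2$ and degree $2g-1$, the scheme $\cF_E$ is irreducible of dimension $g$, with rational singularities.
\end{conj}

Debarre proved in \cite{deb} that in this situation $\cF_E$ is an irreducible normal local complete intersection of dimension $g$. He also pointed out that in rank $n\ge3$, irreducibility can fail when $\chi(E)=1$. We determine, for semistable bundles of any rank $n\ge2$, the exact bound on the slope beyond which his theorem holds, and we show that the singularities are then rational. For $k\in\{-1,0,\dots,g-2\}$, set
$$\mu_k\coloneqq 2g-\Bigl\lceil\frac{g-k}{n}\Bigr\rceil-\Bigl\lceil\frac{g-k-1}{n}\Bigr\rceil .$$

\begin{theo}\label{mth}
Let $E$ be a semistable vector bundle of rank $n\ge2$ and slope $\mu(E)$ on a smooth projective curve $C$ of genus $g\ge2$.
\begin{itemize}
\item[(a)] If $\mu(E)>\mu_{-1}$, the scheme $\cF_E$ is a local complete intersection of pure dimension $g+\chi(E)-1$.
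\item[(b)] If $\mu(E)>\mu_0$, it is moreover irreducible and normal, with rational singularities.
\item[(c)] If $\mu(E)>\mu_k$, where $1\le k\le g-2$, its singularities are moreover $k$-rational.
\end{itemize}
These bounds are optimal for all $n$, $g$, and $k$: on any hyperelliptic curve of genus $g$, the corresponding conclusion fails for some semistable bundle of rank $n$ and slope $\mu_k$.
\end{theo}

Recall that a variety $Z$ has \emph{$k$-rational singularities} if $\Omega^p_Z\to R\pi_*\Omega^p_{\widetilde Z}(\log D)$ is an isomorphism for all $p\le k$, where $\pi\colon\widetilde Z\to Z$ is a strong log resolution and $D$ is the reduced preimage of the singular locus (see \cite{cdm}). For $k=0$, these are rational singularities.

In rank $2$, one has $\mu_k=g+k$, so Theorem~\ref{mth} applies in degrees $\ge 2g+1+2k$. For stable bundles, we gain two more degrees by combining one of our estimates with Debarre's theorem.

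\begin{theo}\label{th2}
Let $k\ge0$ and let $E$ be a stable vector bundle on $C$ of rank $2$ and degree at least $2g-1+2k$. Then $\cF_E$ is an irreducible local complete intersection of dimension $g+\chi(E)-1$, with $k$-rational singularities. In particular, Conjecture~\ref{conj} holds.
\end{theo}

In rank $n\ge3$, we do not determine the optimal bound for \emph{stable} bundles; Remark~\ref{rstable} shows that it is within $1+1/n$ of $\mu_0$ when $g\ge3$.

Conjecture~\ref{conj} was checked in \cite{kp} in genus $2$ and for nonhyperelliptic curves of genus~$3$. Quot schemes of a fixed bundle on a curve are known to be irreducible and generically smooth (\cite{pr}), and normal local complete intersections (\cite{gs}), when the degree is large enough. Our proofs bound the dimensions of the jet schemes of $\cF_{\omega_C\otimes E^\vee}$. The idea of combining jets with inequalities of Clifford--Martens type is due to Zhu (\cite{zhu}), who applied it to the loci $W^r_d(C)$.

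\section{Properties of the scheme $\cF_E$ and of its jets}\label{s2}

We write $R_m\coloneqq\C[t]/(t^m)$ and denote by $\sJ^m(X)$ the scheme of morphisms $\Spec R_m\to X$, so that $\sJ^1(X)=X$. The \emph{origin} of a jet is its image in $X$. The empty set has dimension $-\infty$.

\subsection{Duality}\label{s21}
We denote by $\widetilde\alpha(\Phi)$ the minimal exponent of the hypersurface defined by a function $\Phi$ on a smooth variety. It does not decrease upon restriction to an open subset. Let $Z$ be a proper subscheme of a smooth variety $S$, defined by functions $f_1,\dots,f_p$, and let $\Phi\coloneqq\sum\lambda_if_i$, a function on $S\times\C^p$. We use the following results.
\begin{itemize}
\item[(M1)] One has $\widetilde\alpha(\Phi)=\lct(S,Z)=\dim(S)-\max_{m\ge1}\frac1m\dim(\sJ^m(Z))$, and the maximum is attained (\cite[Corollary~1.2]{mu2} and \cite[Corollaries~0.2 and~3.4]{mu1}).
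\item[(M2)] If $Z$ is reduced of pure codimension $p$, it has $k$-rational singularities if and only if the restriction of $\Phi$ to $S\times(\C^p\smallsetminus\{0\})$ has minimal exponent $>p+k$ (\cite[Theorem~1.1]{cdmo} and \cite[Theorem~1.1]{cdm}).
\item[(M3)] If the singular locus of a hypersurface is nonempty, of codimension $c$ in the ambient smooth variety, the minimal exponent is at most $c/2$ (see the proof of \cite[Lemma~2.1]{mopw}).
\end{itemize}

Set $V\coloneqq\omega_C\otimes E^\vee$ and $\chi\coloneqq\chi(E)$. Over a small open subset $\Omega\subset\Pic^0(C)$, the cohomology of the bundles $E\otimes L$ is computed by a matrix of functions $M(L)\colon\C^{r+\chi}\to\C^r$. By Serre duality, its transpose computes the cohomology of $V\otimes L^{-1}$. The schemes
$$\widehat\cF_E=\{(L,\bx)\mid \bx\ne0,\ M(L)\bx=0\},\qquad \widehat\cF_V=\{(L,\by)\mid \by\ne0,\ {}^tM(L)\by=0\}$$
are locally the products of $\cF_E$ and $\cF_V$ with $\C^*$. Both give rise to the same function
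$$\Phi(L,\bx,\by)={}^t\by M(L)\bx .$$

\begin{prop}\label{pdual}
Assume $\chi>0$ and let $k\in\{-1,\dots,g-2\}$. Assume that
$$\forall m\ge1\qquad \dim(\sJ^m(\cF_V))<m(g-1-k).$$
Then $\cF_E$ is a local complete intersection of pure dimension $g+\chi-1$. If $k\ge0$, it is irreducible and normal, with $k$-rational singularities.
\end{prop}

\begin{proof}
Let $Z_i\subset\Pic^0(C)$ be the locus where $h^1(E\otimes L)=i$. For $i\ge1$, the case $m=1$ gives $\dim(Z_i)+i\le g-1-k$, so the part of $\cF_E$ over $Z_i$ has dimension at most $g+\chi-2-k$. Over the dense open subset $Z_0$, the scheme $\cF_E$ is a $\P^{\chi-1}$-bundle. Since it is locally defined by $r$ equations in a smooth variety of dimension $g+r+\chi-1$, the first statement follows. If $k\ge0$, the projective bundle is dense in $\cF_E$, which is therefore irreducible and reduced.

We have $\dim(\sJ^m(\widehat\cF_V))<m(g-k)$ for all $m$. By (M1), the minimal exponent of $\Phi$ on $\{\by\ne0\}$ is $>(g+r)-(g-k)=r+k$. The same then holds on $\{\bx\ne0,\ \by\ne0\}$, and (M2) shows that $\cF_E$ has $k$-rational singularities. In particular, it is normal.
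\end{proof}

\subsection{Matrices along jets}\label{s22}
Let $P$ and $Q$ be finite-dimensional vector spaces, let $S$ be an open subset of an affine space, and let $\beta\colon S\to\Hom(P,Q)$ be holomorphic. A jet $y\in\sJ^m(S)$ with origin $x$ gives a matrix $\beta(y)$ over $R_m$. For $0\le l<m$, let $N_l\subset P$ be the space of reductions modulo $t$ of the solutions of $\beta(y)p\equiv0\pmod{t^{l+1}}$. Define $N'_l\subset Q^\vee$ in the same way from the transpose. These spaces decrease with $l$, and the Smith normal form shows
\begin{equation}\label{smith}
\dim(N'_l)-\dim(N_l)=\dim(Q)-\dim(P),\quad \dim\Ker\bigl(\beta(y)\bmod t^{l+1}\bigr)=\sum_{i\le l}\dim(N_i).
\end{equation}

Let $Y\subset\sJ^m(S)$ be a submanifold through $y$. Its tangent space $T_{Y,y}$ is a vector subspace of $T_{S,x}\otimes R_m$. Let $T_l\subset T_{S,x}$ be the space of those $v$ such that $T_{Y,y}$ contains a vector congruent to $t^lv$ modulo $t^{l+1}$. Then $\dim(Y)=\sum_{l<m}\dim(T_l)$. The next lemma is in the spirit of \cite{zhu}.

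\begin{lemm}\label{lrank}
If the dimensions of all the $N_l$ are constant on $Y$, then $p'(d_x\beta(v)p)=0$ for all $v\in T_l$, $p\in N_l$, and $p'\in N'_l$.
\end{lemm}

\begin{proof}
By~\eqref{smith}, the $\C$-linear map $\beta(y)\bmod t^{l+1}$ has constant rank on $Y$. Its derivative in a direction tangent to $Y$ therefore sends its kernel into its image. In a direction congruent to $t^lv$, this derivative is $t^ld_x\beta(v)$. Lift $p$ and $p'$ to the kernels of $\beta(y)$ and of its transpose modulo $t^{l+1}$. We obtain $t^lp'(d_x\beta(v)p)\equiv0\pmod{t^{l+1}}$.
\end{proof}

\subsection{Inequalities of Clifford type}\label{s23}
Let $G$ be a vector bundle of rank $r$ and degree at most $2g-2$, all of whose quotient bundles have nonnegative degree. Its Harder--Narasimhan slopes lie in $[0,2g-2]$, so Clifford's theorem for semistable bundles (\cite[Theorem~2.1]{bgn}) gives
\begin{equation}\label{cliff}
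h^0(G)\le\tfrac12\deg(G)+r.
\end{equation}
Inequality~\eqref{kosz} below is in \cite{mer} for $s=1$, and in \cite{bmno} for hyperelliptic curves. The proof extends that of \cite{mer} by taking exterior powers.

\begin{lemm}\label{lkosz}
Let $s\in\{1,\dots,g-1\}$ and let $G$ be a semistable bundle of rank $r$ and slope $\mu<2s$. If $rs\le g$, or if $\mu\le 2s-1$, then $h^0(G)\le rs$.
\end{lemm}

\begin{proof}
If $\mu\le2s-2$, this follows from Clifford's theorem, so assume $\mu>2s-2$. The kernel $K$ of the evaluation map $H^0(\omega_C)\otimes\cO_C\to\omega_C$ is semistable of rank $g-1$ and slope $-2$ (\cite{para}). Tensor the exact sequence
$$0\to{\textstyle\bigwedge^s}K\to{\textstyle\bigwedge^s}H^0(\omega_C)\otimes\cO_C\to{\textstyle\bigwedge^{s-1}}K\otimes\omega_C\to0$$
by $G$. The left term becomes semistable of negative slope, and the right term semistable of slope $\mu-2s+2g>2g-2$. Hence $\binom gs h^0(G)\le\binom{g-1}{s-1}r(\mu-2s+g+1)$, that is,
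\begin{equation}\label{kosz}
h^0(G)\le rs+\frac{rs}{g}(\mu-2s+1).
\end{equation}
Under either hypothesis, the right side is $<rs+1$.
\end{proof}

Now let $G$ be any vector bundle, and let $H\subset H^0(G)$ and $H'\subset H^0(\omega_C\otimes G^\vee)$ be subspaces of dimensions $h>0$ and $h'$. We write $\langle\ ,\,\rangle$ for the contraction $H\times H'\to H^0(\omega_C)$. A subspace of $H^1(\cO_C)$ \emph{kills} a set of $1$-forms if it is orthogonal to it for the Serre pairing.

The subbundle \emph{spanned} by $H$ is the smallest subbundle $F\subset G$ such that $H\subset H^0(F)$; let $j$ be its rank. A flag $0=F_0\subsetneq\dots\subsetneq F_j=F$ is \emph{adapted} if each $F_i$ is spanned by elements of $H$. Given such a flag, let $H_i$ be the image of $H\cap H^0(F_i)$ in $H^0(F_i/F_{i-1})$. Its dimension $h_i$ is positive, and $\sum h_i=h$. Let $H'_i\subset H^0(\omega_C\otimes(F_i/F_{i-1})^{-1})$ be the image of the space of elements of $H'$ that vanish on $F_{i-1}$.

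\begin{lemm}\label{lhopf}
For $1\le i\le j$, let $U_i\subset H^1(\cO_C)$ be a subspace of dimension $u_i$ that kills $H_i\cdot H'_i$, and set $\Sigma\coloneqq\sum_i\min\{h_i+u_i,g+1\}$. Then
$$h'+\Sigma\le j(g+1)+h^1(G/F).$$
If a subspace $U$ of dimension $u$ kills $\langle H,H'\rangle$, one can take $U_i=U$ for all $i$, and then $\Sigma\ge\min\{h+u,g+1\}+(j-1)u$.
\end{lemm}

\begin{proof}
Set $h'_i\coloneqq\dim(H'_i)$. If $h_i'>0$, comparing orders of vanishing at a point shows that the products in $H_i\cdot H'_i$ span a space of dimension at least $h_i+h'_i-1$ (Hopf's inequality). Thus $h_i+h_i'-1\le g-u_i$. In all cases, $h'_i+\min\{h_i+u_i,g+1\}\le g+1$. We add these inequalities and use $\sum h'_i\ge h'-h^1(G/F)$.

For the last statement, either $\Sigma=h+ju$, or one term of $\Sigma$ is $g+1$ and the others are at least $u$.
\end{proof}

\section{Proof of Theorem~\ref{th2}}\label{s3}

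We count jets by first choosing their saturations, one order at a time. The bundles $V_l$ below are elementary modifications in the sense of Langton (\cite{lan}).

\begin{prop}\label{psat}
Let $V$ be a semistable bundle of rank $n\ge2$ and degree $d\le2g-2$. Let $Y$ be an irreducible component of $\sJ^m(\cF_V)$, and let $z$ be the degree of the saturation of the subsheaf $L^{-1}\subset V$ which is the origin of a general point of $Y$. Then
$$\dim(Y)\le\min\Bigl\{\dim(\cF_V),\ \frac d2+n-1-\frac{n-2}2z\Bigr\}+(m-1)\Bigl(\Bigl\lfloor\frac d2\Bigr\rfloor+n-1\Bigr).$$
\end{prop}

\begin{proof}
A point of $Y$ is an invertible subsheaf $\cL\subset V\otimes R_m$ on $C\times\Spec R_m$. We view $V\otimes R_l$ as a vector bundle on $C$. For $0\le l\le m$, let $\cA_l\subset V\otimes R_l$ be the saturation of the image of $\cL$. It is a subbundle of rank $l$, stable under $t$, and generically free of rank $1$ over $\cO_C\otimes R_l$. We replace $Y$ by a dense open subset over which the $\cA_l$ vary in flat families.

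For $l<m$, consider inside $V\otimes R_{l+1}$ the preimage $\cA_l^+$ of $\cA_l$ and the image $t\cA_l$ of $\cA_l$ under multiplication by $t$. We have inclusions of subbundles $t\cA_l\subset\cA_{l+1}\subset\cA_l^+$. Once $\cA_l$ is given, $\cA_{l+1}$ is thus determined by the line subbundle
$$A_l\coloneqq\cA_{l+1}/t\cA_l\subset V_l\coloneqq\cA_l^+/t\cA_l .$$
The bundle $V_l$ depends only on $\cA_l$ and has rank $n$ and degree $d$. Set $z_l\coloneqq\deg(A_l)$. Reduction modulo $t$ gives $L^{-1}\subset A_l\subset A_0\subset V$, hence $0\le z_l\le z_0=z\le\mu(V)$.

Multiplication by $t^l$ induces an injection $V/A_0\hookrightarrow V_l/A_l$ between bundles of the same rank. By semistability, all quotient bundles of $V_l/A_l$ then have slope at least $\mu(V)\ge z_l$. So~\eqref{cliff} applies to $A_l^{-1}\otimes(V_l/A_l)$, which has degree $d-nz_l$, and whose sections form the tangent space at $A_l$ to the Quot scheme of $V_l$. Given $\cA_l$, the choices for $\cA_{l+1}$ therefore form a family of dimension $\delta_l\le\frac12(d-nz_l)+n-1$.

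Finally, $\cL$ is a subsheaf of $\cA_m$ of colength $\sum z_l$. Since it is invertible on $C\times\Spec R_m$, the tangent space $\Hom(\cL,\cA_m/\cL)$ to the Quot scheme of $\cA_m$ has dimension $\sum z_l$. Altogether,
$$\dim(Y)\le\sum_{l=0}^{m-1}(\delta_l+z_l),\qquad\text{with}\qquad \delta_l+z_l\le\frac d2+n-1-\frac{n-2}2z_l .$$
Each term is an integer, hence is at most $\lfloor d/2\rfloor+n-1$. Moreover $\delta_0+z_0\le\dim(\cF_V)$, because $A_0(-D)\subset V$ is a point of $\cF_V$ for every effective divisor $D$ of degree $z_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
The bundle $V=\omega_C\otimes E^\vee$ is stable of degree $d\le2g-3-2k$. If $d<0$, then $\cF_E$ is a projective bundle over $\Pic^0(C)$. We may therefore assume $k\le g-2$.

Let $V'$ be stable of rank $2$ and degree $2g-3$, and set $E'\coloneqq\omega_C\otimes V'^\vee$. Debarre proves in \cite[Section~3]{deb} that for all $i\ge1$, the locus where $h^0(E'\otimes L)\ge i+1$ has codimension at least $i+1$ in $\Pic^0(C)$. Since $h^0(V'\otimes L^{-1})=h^0(E'\otimes L)-1$, this says $\dim(\cF_{V'})\le g-2$.

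Fix an effective divisor $D$ of degree $k$. Then $V(D)$ is contained in such a bundle $V'$: if $d$ is even, we first enlarge it by an elementary transformation at one point, which preserves stability, and we then twist by an effective divisor. The map
$$\cF_V\times C^{(k)}\longrightarrow\cF_{V'},\qquad(L^{-1}\subset V,D')\longmapsto(L^{-1}(D-D')\subset V')$$
has finite fibers, so $\dim(\cF_V)\le g-2-k$. Proposition~\ref{psat} now gives
$$\dim(\sJ^m(\cF_V))\le g-2-k+(m-1)(g-1-k)<m(g-1-k),$$
and Proposition~\ref{pdual} applies.
\end{proof}

\section{Proof of Theorem~\ref{mth}}\label{s4}

Fix $n\ge2$. Write any positive integer $b$ as $b=2s-2+\eta$, with $s\ge1$ and $\eta\in\{1,2\}$, and set
$$\phi=\phi(b)\coloneqq ns+\eta-1 .$$
The main point is the following estimate. It is proved in Sections~\ref{s41}--\ref{s43}.

\begin{prop}\label{pkey}
Let $V$ be a semistable bundle of rank $n$ and slope $<b$. If $\phi\le g$, then $\dim(\sJ^m(\cF_V))<m\phi$ for all $m\ge1$.
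\end{prop}

\subsection{Setup}\label{s41}
Let $Y$ be an irreducible component of $\sJ^m(\cF_V)$, let $y\in Y$ be a general point, and let $x\in\cF_V$ be its origin. After twisting $V$ by a line bundle of degree $0$, we may assume that $x$ is given by a section $\sigma_0\in H^0(V)$. Let $A\subset V$ be the line subbundle spanned by $\sigma_0$. Set $d\coloneqq\deg(V)$, $z\coloneqq\deg(A)$, and $a\coloneqq h^0(A)-1$. From $d\le nb-1$ and $z\le b-1$, we get
\begin{equation}\label{num}
d\le2\phi-3-(n-2)(2-\eta),\qquad 0\le z\le2s-1-(2-\eta).
\end{equation}
In particular $d\le2g-3$. Inequality~\eqref{cliff} and Lemma~\ref{lkosz} give
\begin{equation}\label{num2}
a\le\frac z2,\qquad a\le s-1,\qquad h^0(V/A)\le\frac{d-z}2+n-1,\qquad h^0(V)\le ns.
\end{equation}

If $n=2$, Proposition~\ref{psat} gives $\dim(Y)\le m(\phi-1)$. If $n=3$ and $z\ge2$, it gives $\dim(Y)\le\phi-1+(m-1)\phi$. We may thus assume
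\begin{equation}\label{hyp}
n\ge4,\qquad\text{or}\qquad n=3\ \text{ and }\ a=0 .
\end{equation}

\begin{lemm}\label{lnum}
For any subbundle $F\subset V$ of rank $\rho\ge1$ and nonnegative degree, one has
$$\chi(V)+h^1(V/F)+\rho(g+1)<2\phi+2+(\rho-2)\eta-(n-\rho)(s-1).$$
\end{lemm}

\begin{proof}
The left side equals $\deg(F)+h^0(V/F)+2\rho$. By~\eqref{cliff} and semistability, this is at most
$$\tfrac12(d+\deg(F))+n+\rho<(n+\rho)(\tfrac b2+1)=(n+\rho)(s+\tfrac\eta2).$$
The right side of the lemma equals $(n+\rho)(s+\frac\eta2)+(n-\rho)(1-\frac\eta2)$.
\end{proof}

We use the usual analytic equations for $\cF_V$ (compare \cite{gl}). Choose Hermitian metrics, represent $H^1(\cO_C)$ by harmonic forms, and let $\sG$ be the composition of $\bar\partial^*$ with the Green operator of $V$. A small $\xi\in H^1(\cO_C)$ defines a line bundle $L_\xi$, with operator $\bar\partial+\xi$. The cohomology of the family $V\otimes L_\xi$ is computed by the holomorphic family of maps $\alpha(\xi)\colon H^0(V)\to H^1(V)$ given by
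\begin{equation}\label{kur}
\alpha(\xi)\sigma=[\xi(1+\sG\xi)^{-1}\sigma]=[\xi\sigma]-[\xi\,\sG(\xi\sigma)]+O(|\xi|^3).
\end{equation}
The punctured cone $\widehat\cF_V$ is defined near $(0,\sigma_0)$ by $\alpha(\xi)\sigma=0$. When $V$ has many sections, the linear term of~\eqref{kur} suffices. When it has few, we need the quadratic term.

\subsection{The case $h^0(V)\ge n+2s-2$}\label{s42}
Set $W\coloneqq A\oplus(V/A)$. Let $P_1\coloneqq H^0(A)$ and let $P_2$ be the image of $H^0(V)$ in $H^0(V/A)$. Let $P'_1$ be the image of $H^0(\omega_C\otimes V^\vee)$ in $H^0(\omega_C\otimes A^{-1})$ and let $P'_2\coloneqq H^0(\omega_C\otimes(V/A)^\vee)$. Choose splittings
$$H^0(V)\simeq P_1\oplus P_2\subset H^0(W),\qquad H^1(V)^\vee\simeq P'_1\oplus P'_2\subset H^0(\omega_C\otimes W^\vee).$$
By~\eqref{num} and~\eqref{num2}, we have
\begin{align*}
\dim(P'_1)-\dim(P_1)&=h^0(V)+g-1-z-h^0(A)-h^0(V/A)\\
&\ge(n+2s-2)+g-1-(2s-1)-(\tfrac d2+n)\ \ge\ g-\phi-\tfrac12,
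\end{align*}
hence
\begin{equation}\label{block}
\dim(P'_1)-\dim(P_1)\ge g-\phi\ge0.
\end{equation}

In the equations $\alpha(\xi)\sigma=0$, replace $(\xi,\sigma_1,\sigma_2)$ by $(\lambda^2\xi,\sigma_1,\lambda\sigma_2)$. Divide the equations indexed by $P'_1$ by $\lambda^2$, and those indexed by $P'_2$ by $\lambda^3$. Since $\langle P_1,P'_2\rangle=0$ in $V$, the resulting equations are holomorphic at $\lambda=0$. There they become $\beta(\xi)\sigma=0$, where
$$\beta(\xi)\colon P_1\oplus P_2\longrightarrow(P'_1\oplus P'_2)^\vee$$
is induced by cup product with $\xi$ on the split bundle $W$. The map $\beta$ is linear in $\xi$ and block diagonal. Let $X$ be the scheme defined by $\beta(\xi)\sigma=0$ and $\sigma_1\ne0$.

The point $(0,\sigma_0)$ is fixed in this degeneration. The component $Y$ is closed and invariant under rescaling of $t$, so it contains the constant jet at $x$. Semicontinuity of the dimension of the jet spaces at the constant jet at $(0,\sigma_0)$ gives
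$$\dim(Y)+m\le\dim(\sJ^m(X)).$$
It is therefore enough to prove $\dim(\sJ^m(X))\le m\phi$.

Take a component of $\sJ^m(X)$, and apply Section~\ref{s22} to $\beta$ at a general point of its image in $\sJ^m(H^1(\cO_C))$. By~\eqref{smith}, the component has dimension at most $\sum_l(\dim(T_l)+\dim(N_l))$. Fix $l$, and set $w\coloneqq\dim(T_l)$ and $h\coloneqq\dim(N_l)$. We show $w+h\le\phi$.

By Lemma~\ref{lrank}, $T_l$ kills $\langle N_l,N'_l\rangle$. The spaces $N_l$ and $N'_l$ split according to the two blocks, and $N_l\cap P_1\ne0$ because $\sigma_1\ne0$ on $X$.

Assume first $N_l\subset P_1$. By~\eqref{smith} for the first block and~\eqref{block}, the space $N'_l\cap P'_1$ has dimension at least $h+g-\phi>0$. Hopf's inequality gives $g-w\ge2h+g-\phi-1$, hence $w+h\le\phi$.

Otherwise, $N_l$ spans $A\oplus(F/A)\subset W$, where $F\subset V$ is a subbundle of rank $j\ge2$ and nonnegative degree. The corresponding quotient of $W$ is $V/F$. Assume $w+h>\phi$. Since $h\le h^0(V)\le\phi+1-\eta$, we can choose a subspace $U\subset T_l$ of dimension $u\coloneqq\phi+1-h\ge\eta$. We have $\dim(N'_l)=h-\chi(V)$ and $h+u\le g+1$. Lemmas~\ref{lhopf} and~\ref{lnum} give
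$$2\phi+2+(j-2)u=2h+ju\le\chi(V)+h^1(V/F)+j(g+1)<2\phi+2+(j-2)\eta,$$
a contradiction. This proves Proposition~\ref{pkey} in this case.

\subsection{The case $h^0(V)\le n+2s-3$}\label{s43}
Near $x$, the scheme $\cF_V$ is the zero scheme of $f(\xi,\sigma)\coloneqq\alpha(\xi)(\sigma_0+\sigma)$, where $\sigma$ varies in a complement of $\C\sigma_0$ in $H^0(V)$. Its tangent space at $x$ is
$$\sT=\{(\xi,\sigma)\mid[\xi\sigma_0]=0\}\simeq H^0(V/\cO_C\sigma_0).$$
For $v=(\xi,\sigma)\in\sT$, set $e(v)\coloneqq\xi$ and $\tilde v\coloneqq\sigma-\sG(\xi\sigma_0)$. Then $\bar\partial\tilde v=-\xi\sigma_0$, so the image $\bar v$ of $\tilde v$ in $V/A$ is holomorphic. The map $v\mapsto\bar v$ is the natural surjection $H^0(V/\cO_C\sigma_0)\to H^0(V/A)$, whose kernel $\sT^\tors=H^0(A/\cO_C\sigma_0)$ has dimension $z$. We have
$$\dim(\Ker(e))=h^0(V)-1,\qquad\dim(\Ker(e)\cap\sT^\tors)=a.$$
Moreover $\dim(\sT)\le\frac12(d+z)+n-1$. Since $n\ge3$, it follows from~\eqref{num} that
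\begin{equation}\label{dimT}
2\phi-\dim(\sT)\ge(s-1)(n-1)+3 .
\end{equation}
When $n\ge4$, equality in~\eqref{dimT} forces $\eta=2$ and $z=2s-1$.

The kernel of the transpose of $d_xf$ consists of the $\sigma'\in H^0(\omega_C\otimes V^\vee)$ such that $\langle\sigma_0,\sigma'\rangle=0$, so it is $H^0(\omega_C\otimes(V/A)^\vee)$. By~\eqref{kur}, the quadratic part of $f$ at $v\in\sT$ is $[\xi\tilde v]$. Its pairing with such a $\sigma'$ is $e(v)\cdot\langle\bar v,\sigma'\rangle$.

\begin{lemm}\label{lquad}
Let $T\subset\Gamma\subset\sT$ and $\Gamma'\subset H^0(\omega_C\otimes(V/A)^\vee)$ be subspaces such that $\dim(\Gamma')=\dim(\Gamma)-\chi(V)-g+1$ and
\begin{equation}\label{Q}
e(v)\cdot\langle\bar v',\sigma'\rangle+e(v')\cdot\langle\bar v,\sigma'\rangle=0\qquad\text{for all }v\in T,\ v'\in\Gamma,\ \sigma'\in\Gamma'.
\end{equation}
Then $\dim(T)+\dim(\Gamma)\le2\phi-1$.
\end{lemm}

Let us first see how the lemma finishes the proof of Proposition~\ref{pkey}. We apply Section~\ref{s22} to $Y$ and the Jacobian matrix $\beta=df$. The kernel of $\beta(y)\bmod t^{l+1}$ is the tangent space to $\sJ^{l+1}(\cF_V)$ at the truncation of $y$. As $y$ is general, its dimension is constant near $y$ on $Y$, so Lemma~\ref{lrank} applies.

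Set $l'\coloneqq m-1-l$. Since $T_{Y,y}\subset\Ker(\beta(y))$, we have $T_l\subset N_{l'}$ and $T_{l'}\subset N_l$. If $l\le l'$, we get $T_l\subset N_l$. By~\eqref{smith} and Lemma~\ref{lrank}, the triple $(T_l,N_l,N'_l)$ then satisfies the hypotheses of Lemma~\ref{lquad}. Hence
$$\dim(T_l)+\dim(T_{l'})\le\dim(T_l)+\dim(N_l)\le2\phi-1 .$$
Summing over $l$, we obtain $2\dim(Y)\le m(2\phi-1)$, as required.

\begin{proof}[Proof of Lemma~\ref{lquad}]
Assume the contrary. Then $\gamma\coloneqq\dim(\Gamma)\ge\phi$. After shrinking $T$, we may assume that its dimension is $\tau\coloneqq2\phi-\gamma$. By~\eqref{dimT},
\begin{equation}\label{tau}
(s-1)(n-1)+3\le\tau\le\phi\le g .
\end{equation}
In particular $\tau>z$, so the image $\overline T$ of $T$ in $H^0(V/A)$ is nonzero.

We apply Lemma~\ref{lhopf} to $G=V/A$, to $H'=\Gamma'$, and to a nonzero subspace $H\subset\overline T$ chosen below. Let $F/A$ be the subbundle spanned by $H$, let $j$ be its rank, and set $c\coloneqq n-1-j$. Together with Lemma~\ref{lnum} for $\rho=j+1$, we get
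$$\gamma+\Sigma\le\chi(V)+h^1(V/F)+(j+1)(g+1)-2<2\phi+(j-1)\eta-c(s-1),$$
that is,
\begin{equation}\label{star}
\Sigma<\tau+(j-1)\eta-c(s-1).
\end{equation}

\emph{First case: $T\cap\Ker(e)\not\subset\sT^\tors$.} Let $H$ be the image of $T\cap\Ker(e)$ in $H^0(V/A)$. By~\eqref{Q}, the space $U\coloneqq e(\Gamma)$ kills $\langle H,\Gamma'\rangle$. Its dimension $u$ satisfies
$$u\ge\gamma-h^0(V)+1\ge\phi-n-2s+4=(s-1)(n-2)+\eta+1\ge a+\eta .$$
Since $u\ge\dim(e(T))$, we also have $\dim(H)+u\ge\tau-a$. Lemma~\ref{lhopf} then gives $\Sigma\ge\tau-a+(j-1)u$, and~\eqref{star} becomes
$$(j-1)(u-\eta)+c(s-1)<a .$$
This is absurd, because $u-\eta\ge a$, $s-1\ge a$, and $(j-1)+c=n-2\ge1$.

\emph{Second case: $T\cap\Ker(e)\subset\sT^\tors$.} Take $H=\overline T$ and any adapted flag $(F_i)$ in $V/A$. For $0\le i\le j$, set
$$T^i\coloneqq\{v\in T\mid\bar v\in H^0(F_i)\},\qquad w_i\coloneqq\dim(e(T^i)).$$
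Since $T\cap\Ker(e)\subset T^0$, we have $w_i=w_{i-1}+h_i$ and $w_j\ge\tau-a$.

If $v\in T^{i-1}$ and $\sigma'\in\Gamma'$ vanishes on $F_{i-1}$, the second term of~\eqref{Q} is zero. So $e(T^{i-1})$ kills $H_i\cdot H'_i$. If $h_1=1$, relation~\eqref{Q} with $v=v'$ shows that even $e(T^1)$ kills $H_1\cdot H'_1$. We take $U_i\coloneqq e(T^{i-1})$, except that $U_1\coloneqq e(T^1)$ when $h_1=1$. Then $h_i+u_i\le w_i+1\le g+1$, so $\Sigma=w_j-w_0+\sum u_i$. Inequality~\eqref{star} gives
\begin{equation}\label{star2}
u_1+\dots+u_j-w_0<a+2(j-1)-c(s-1).
\end{equation}
On the other hand, $u_1\ge w_0$. If $j\ge2$, then $u_1+u_2\ge2w_0+2$, whether $h_1=1$ or $h_1\ge2$. Finally $u_i\ge2$ for $i\ge3$. Therefore
\begin{equation}\label{partial}
u_1+\dots+u_i-w_0\ge2(i-1)\qquad\text{for }1\le i\le j .
\end{equation}
Taking $i=j$, we obtain $c(s-1)<a\le s-1$. Hence $c=0$ and $a\ge1$. So $j=n-1$, and $n\ge4$ by~\eqref{hyp}. Taking $i=n-2$, we obtain
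\begin{equation}\label{last}
u_{n-1}\le a+1
\end{equation}
for every adapted flag.

We now choose the flag so as to make $u_{n-1}$ large. Set $q\coloneqq\lfloor(\tau-3)/(n-1)\rfloor$ and let $D$ be a general effective divisor of degree $g-2-q$. Since $d\le2\phi-3$, we have
$$\dim(\Gamma')=\gamma-d+(n-1)(g-1)\ge(n-1)(g-1)-(\tau-3)>(n-1)\deg(D).$$
Some nonzero $\sigma'\in\Gamma'$ thus vanishes on $D$. As $h^0(\omega_C(-D))=q+2$, the space of $v\in T$ such that $\langle\bar v,\sigma'\rangle=0$ has codimension at most $q+2$ in $T$. Its image spans a proper subbundle of $V/A$, so we can choose the flag in such a way that this space lies in $T^{n-2}$. By~\eqref{tau},
$$u_{n-1}\ge\tau-q-2-a\ge\frac{n-2}{n-1}(\tau-3)+1-a\ge(s-1)(n-2)+1-a\ge a+1 .$$
By~\eqref{last}, these are all equalities. Hence $n=4$, $a=s-1$, and $\tau=(s-1)(n-1)+3$. It follows that $\Gamma=\sT$ and that equality holds in~\eqref{dimT}, so $z=2s-1$.

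The space $e(\sT^\tors)$ then has dimension $z-a=s\ge2$, and it kills $\langle\overline T,\Gamma'\rangle$ by~\eqref{Q}. Replace $U_1$ by a $2$-dimensional subspace of it. Since $h_1+2\le w_3\le g$, inequality~\eqref{star2} still holds, and reads $u_1+u_2+u_3-w_0<a+4$. But now $u_1=2$, $u_2\ge w_0+1$, and $u_3=a+1$. This contradiction proves the lemma.
\end{proof}

\subsection{End of the proof}\label{s44}
Let $k\in\{-1,\dots,g-2\}$ and set
$$N\coloneqq g-1-k,\qquad b\coloneqq\Bigl\lfloor\frac Nn\Bigr\rfloor+\Bigl\lfloor\frac{N-1}n\Bigr\rfloor=2g-2-\mu_k .$$
We have $b\le N-1\le g-1$. The successive values of the function $\phi$ are $n,n+1,2n,2n+1,\dots$, so $b$ is the number of those that are at most $N$. Thus $\phi(b+1)>N$, and $\phi(b)\le N\le g$ if $b>0$.

Assume $\mu(E)>\mu_k$. Then $\chi(E)>0$, and $V=\omega_C\otimes E^\vee$ is semistable of slope $<b$. If $b=0$, the scheme $\cF_V$ is empty. If $b>0$, Proposition~\ref{pkey} gives $\dim(\sJ^m(\cF_V))<mN$ for all $m$. In both cases, Proposition~\ref{pdual} applies. This proves (a), (b), and~(c).

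It remains to prove optimality. Let $C$ be hyperelliptic, let $p$ be a Weierstrass point, and take
$$V\coloneqq\cO_C(bp)^{\oplus n},\qquad E\coloneqq\omega_C\otimes V^\vee .$$
The bundle $E$ is semistable of slope $\mu_k$, and $\chi\coloneqq\chi(E)=n(g-1-b)\ge n(k+1)$. Let $Z\subset\Pic^0(C)$ be the point $[\cO_C]$ if $b$ is even, and the curve $C-p$ if $b$ is odd. For $[L]\in Z$, we have $h^0(V\otimes L)\ge n(\lfloor b/2\rfloor+1)$. Hence
\begin{equation}\label{ex}
\dim(Z)+h^0(V\otimes L)\ge\phi(b+1)\ge g-k .
\end{equation}
The part of $\cF_E$ over $-Z$ therefore has dimension at least $g+\chi-1-k$. For $k=-1$, this exceeds the expected dimension. For $k=0$, the scheme $\cF_E$ maps onto $\Pic^0(C)$, with general fiber $\P^{\chi-1}$, so it is reducible.

Let $k\ge1$. We may assume that $\cF_E$ is reduced of the expected dimension, and we use the notation of Section~\ref{s21}. By~\eqref{ex}, $\widehat\cF_V$ has a component of dimension $g-k'$, with $k'\le k$. At a general point $(L,\by)$ of this component, the differentials of the $r+\chi$ equations of $\widehat\cF_V$ have rank at most $r+k'$. The vectors $\bx$ such that $(L,\bx,\by)$ is a critical point of $\Phi$ then form a space of dimension at least $\chi-k'>0$. So the singular locus of $\{\Phi=0\}$ in $\{\bx\ne0,\ \by\ne0\}$ has codimension at most
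$$(g+2r+\chi)-(g-k')-(\chi-k')\le2(r+k).$$
By (M3) and (M2), the singularities of $\cF_E$ are not $k$-rational. This completes the proof of Theorem~\ref{mth}.\qed

\begin{rema}[Stable bundles]\label{rstable}
Assume $n\ge3$ and let $C$ be hyperelliptic of genus $g\ge3$. Then the conclusion of Theorem~\ref{mth}(b) fails for some \emph{stable} bundle of slope $\mu_0-1-1/n$.

Indeed, let $F\supset\cO_C^{\oplus n}$ be the elementary transformation at $n+1$ distinct points along $n+1$ lines of $\C^n$ in general position. If $F$ were not stable, it would have a stable quotient $Q$ of rank $c<n$ and degree at most $c$. By Lemma~\ref{lkosz}, we would have $h^0(Q)\le c$, so the image of $\cO_C^{\oplus n}$ in $Q$ would be $\cO_C^{\oplus c}$. The kernel of $\C^n\to\C^c$ contains at most $n-c$ of the lines, whence $\deg(Q)\ge c+1$, a contradiction.

With $k=0$ and $b$, $p$, $Z$ as above, the stable bundle $V=F(bp)$ still satisfies~\eqref{ex}. The bundle $E=\omega_C\otimes V^\vee$ has slope $\mu_0-1-1/n$, and $\chi(E)>0$ because $b\le g-3$. As before, $\cF_E$ maps onto $\Pic^0(C)$ and its part over $-Z$ has dimension at least $g+\chi(E)-1$. So it is not irreducible of the expected dimension.
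\end{rema}

\begin{thebibliography}{MOPW}

\bibitem[BGN]{bgn} Brambila-Paz, L., Grzegorczyk, I., Newstead, P.~E., Geography of Brill--Noether loci for small slopes, {\it J. Algebraic Geom.} {\bf 6} (1997).

\bibitem[BMNO]{bmno} Brambila-Paz, L., Mercat, V., Newstead, P.~E., Ongay, F., Nonemptiness of Brill--Noether loci, {\it Internat. J. Math.} {\bf 11} (2000).

\bibitem[BK]{bk} Braverman, A., Kazhdan, D., Automorphic functions on moduli spaces of bundles on curves over local fields: a survey, in {\it Proceedings of the ICM 2022}, EMS Press, 2023.

\bibitem[CDM]{cdm} Chen, Q., Dirks, B., Musta\c{t}\u{a}, M., The minimal exponent and $k$-rationality for local complete intersections, {\it J. \'Ec. polytech. Math.} {\bf 11} (2024).

\bibitem[CDMO]{cdmo} Chen, Q., Dirks, B., Musta\c{t}\u{a}, M., Olano, S., $V$-filtrations and minimal exponents for local complete intersections, {\it J. reine angew. Math.} {\bf 811} (2024).

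\bibitem[D]{deb} Debarre, O., On a conjecture of Kazhdan and Polishchuk, eprint {\tt arXiv:2411.02069}.

\bibitem[GS]{gs} Gangopadhyay, C., Sebastian, R., Picard groups of some Quot schemes, {\it Int. Math. Res. Not.} (2024).

\bibitem[GL]{gl} Green, M., Lazarsfeld, R., Higher obstructions to deforming cohomology groups of line bundles, {\it J. Amer. Math. Soc.} {\bf 4} (1991).

\bibitem[KP]{kp} Kazhdan, D., Polishchuk, A., Schwartz $\kappa$-densities on the moduli stack of rank $2$ bundles near stable bundles, eprint {\tt arXiv:2408.10551}.

\bibitem[L]{lan} Langton, S., Valuative criteria for families of vector bundles on algebraic varieties, {\it Ann. of Math.} {\bf 101} (1975).

\bibitem[Me]{mer} Mercat, V., Le probl\`eme de Brill--Noether pour des fibr\'es stables de petite pente, {\it J. reine angew. Math.} {\bf 506} (1999).

\bibitem[Mu1]{mu1} Musta\c{t}\u{a}, M., Singularities of pairs via jet schemes, {\it J. Amer. Math. Soc.} {\bf 15} (2002).

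\bibitem[Mu2]{mu2} Musta\c{t}\u{a}, M., Bernstein--Sato polynomials for general ideals vs.\ principal ideals, {\it Proc. Amer. Math. Soc.} {\bf 150} (2022).

\bibitem[MOPW]{mopw} Musta\c{t}\u{a}, M., Olano, S., Popa, M., Witaszek, J., The Du Bois complex of a hypersurface and the minimal exponent, {\it Duke Math. J.} {\bf 172} (2023).

\bibitem[PaR]{para} Paranjape, K., Ramanan, S., On the canonical ring of a curve, in {\it Algebraic geometry and commutative algebra}, Vol.~II, Kinokuniya, Tokyo, 1988.

\bibitem[PoR]{pr} Popa, M., Roth, M., Stable maps and Quot schemes, {\it Invent. Math.} {\bf 152} (2003).

\bibitem[Z]{zhu} Zhu, Z., Jet schemes and singularities of $W^r_d(C)$ loci, eprint {\tt arXiv:1212.1170}.

\end{thebibliography}

\end{document}
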